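\documentclass[12pt]{article}
\usepackage[top=2.54cm, bottom=2.54cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Stiebitz-type decompositions of graphs with one forbidden cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Stiebitz, a simple graph of minimum degree at least $s+t+1$ splits into two parts of minimum degree at least $s$ and $t$. Kaneko showed that $s+t$ suffices when there is no triangle. We prove that the triangle can be replaced by any cycle. For every $\ell\ge3$, all but finitely many $C_\ell$-free simple graphs $G$ have such a partition for all positive $s,t$ with $s+t\le\delta(G)$, and no exception has $\delta(G)\geq4\ell$. The bound $s+t$ is best possible for every odd $\ell$. Our main theorem also covers multigraphs and demands that vary from vertex to vertex. It rests on a structural result: every graph for which the bound $s+t$ fails can be grown from one triangle by adding vertices with at least two earlier neighbors. Finally we show that, for variable demands, the cycle cannot be replaced by $K_{4,4}$, or by any other graph whose cycles cannot all be met by two vertices.
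\end{abstract}

\section{Introduction}
Graphs in this paper are finite and loopless, and parallel edges are allowed. Let $G$ be a graph. For $X\subseteq V(G)$ and $x\in V(G)$, we write $d_X(x)$ for the number of edges from $x$ to $X\setminus\{x\}$. We put $d_G(x)=d_{V(G)}(x)$, and $\delta(G)$ is the minimum degree. Let $\mu_G(x,y)$ count the edges between $x$ and $y$, and let $\mu_G(x)=\max_{y\ne x}\mu_G(x,y)$. The graph is \emph{simple} if it has no parallel edges, and \emph{$H$-free} if no subgraph of it is isomorphic to $H$. The cycle of length $\ell\geq3$ is denoted by $C_\ell$, and $\mathbb N=\{0,1,2,\dots\}$.

Given \emph{demands} $a,b:V(G)\to\mathbb N$, an \emph{$(a,b)$-feasible partition} is a partition of $V(G)$ into nonempty sets $A,B$ such that $d_A(x)\ge a(x)$ on $A$ and $d_B(x)\ge b(x)$ on $B$. Constant demands are written $s,t$. The basic existence theorem, which settled a conjecture of Thomassen \cite{Tho}, is the following.

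\begin{theorem}[Stiebitz \cite{Sti}]\label{Stiebitz}
A simple graph $G$ has an $(a,b)$-feasible partition whenever $a,b:V(G)\to\mathbb N$ satisfy $d_G(x)\ge a(x)+b(x)+1$ for all $x\in V(G)$.
\end{theorem}

Complete graphs show that the term $+1$ is needed, and much of the later work asks which subgraphs are responsible for it. Kaneko \cite{Kan} removed it for triangle-free simple graphs and constant demands, and Bazgan, Tuza and Vanderpooten \cite{BTV} did so for variable demands. The multigraph version reads as follows.

\begin{theorem}[Schweser and Stiebitz \cite{SS}]\label{Kaneko}
A triangle-free graph $G$ without isolated vertices has an $(a,b)$-feasible partition whenever $a,b:V(G)\to\mathbb N\setminus\{0\}$ satisfy $d_G(x)\ge a(x)+b(x)+2\mu_G(x)-2$ for all $x\in V(G)$.
\end{theorem}

Apart from small exceptions, it is enough to exclude $K_4^-$, the complete graph $K_4$ minus an edge \cite{LX,SS}. Hou, Ma, Yu and Zhang \cite{HMYZ} obtained the bound $s+t$, for $s,t\ge2$, by excluding $K_{2,3}$, or by excluding all graphs formed by joining a new vertex to two vertices of $K_4^-$. A further unit can be saved when quadrilaterals are restricted. Diwan \cite{Diw} proved this for simple graphs of girth at least five, and Ma and Yang \cite{MY} for $C_4$-free simple graphs. Both results are contained in the next theorem.

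\begin{theorem}[Zeng and Zu \cite{ZZ}]\label{ZengZu}
Suppose that no quadrilateral of a graph $G$ has an edge in common with a triangle or with another quadrilateral. Then $G$ has an $(a,b)$-feasible partition whenever $a,b:V(G)\to\mathbb N\setminus\{0,1\}$ satisfy $d_G(x)\ge a(x)+b(x)+2\mu_G(x)-3$ for all $x\in V(G)$.
\end{theorem}

All these results exclude a subgraph on at most six vertices. As far as we know, $C_3$ and $C_4$ were the only cycles whose absence alone was known to lower Stiebitz's bound. Our main theorem shows that every cycle has this effect.

\begin{theorem}\label{main}
Let $\ell\ge3$ and let $G$ be a $C_\ell$-free graph without isolated vertices. Let $a,b:V(G)\to\mathbb N\setminus\{0\}$ satisfy
\begin{equation}\label{degree}
d_G(x)\ge a(x)+b(x)+2\mu_G(x)-2\qquad\text{for all }x\in V(G),
\end{equation}
and put $k=\max_x\bigl(a(x)+b(x)+2\mu_G(x)\bigr)$. Then $G$ has an $(a,b)$-feasible partition if either
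\begin{enumerate}
\item[\rm(i)] every vertex of $G$ has at least $4\ell$ distinct neighbors, or
\item[\rm(ii)] $|V(G)|\ge k^{3\ell}$.
\end{enumerate}
\end{theorem}

For a simple graph and constants with $s+t\le\delta(G)$, either (i) holds or $k=s+t+2\le4\ell+1$. This gives the following.

\begin{corollary}\label{finite}
Let $\ell\geq3$, and let $G$ be a $C_\ell$-free simple graph with $\delta(G)\ge4\ell$ or $|V(G)|\ge(4\ell+1)^{3\ell}$. Then $G$ has an $(s,t)$-feasible partition for all positive integers $s,t$ with $s+t\le\delta(G)$.
\end{corollary}

The case $s=t$ bears on a question of DeVos \cite{DeV}. A partition into two nonempty parts is \emph{internal} if each vertex has at least half of its neighbors in its own part. DeVos asked whether, for each $d$, only finitely many $d$-regular simple graphs lack an internal partition. This was proved for $d=3,4$ in \cite{SD}, for $d=6$ in \cite{BL}, and for $d=5,8$ in \cite{LZ}. By Corollary \ref{finite}, the answer is positive for $C_\ell$-free graphs and every even $d\geq 2$, with one finite set of exceptions for all these $d$ together.

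We deduce Theorem \ref{main} from a description of the graphs in which \eqref{degree} is not enough. No subgraph is excluded in this description.

\begin{theorem}\label{structure}
Let $G$ be a graph without isolated vertices, and let $a,b:V(G)\to\mathbb N\setminus\{0\}$ satisfy \eqref{degree}. If $G$ has no $(a,b)$-feasible partition, then $V(G)$ can be ordered so that the first three vertices form a triangle and every other vertex has at least two distinct earlier neighbors.
\end{theorem}

The first three, four and five vertices of this ordering already give Theorem \ref{Kaneko}, the result on $K_4^-$, and the second result of \cite{HMYZ} quoted above. Orderings of this kind also arise in the study of degree $3$-critical graphs \cite{NPS,DKMMZ}. By themselves they do not force every short cycle: Narins, Pokrovskiy and Szab\'o \cite{NPS} constructed arbitrarily large $C_{23}$-free graphs that have one.

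In a simple graph of minimum degree at least $|V(H)|$, a copy of the unique cycle of a graph $H$ extends greedily to a copy of $H$. Hence, for simple graphs of large minimum degree, Theorem \ref{main} allows $C_\ell$ to be replaced by any graph with exactly one cycle. One might hope that any bipartite graph would do. Our last result shows that this is false, however large the demands are.

\begin{theorem}\label{limit}
Let $g,m\ge3$ and $r\in\{1,2\}$. There are a simple graph $G$ and functions $a,b\ge m$ on $V(G)$ with the following properties: $d_G(x)=a(x)+b(x)+r-2$ for all $x$, the deletion of some $r$ vertices leaves a graph of girth greater than $g$, and $G$ has no $(a,b)$-feasible partition.
\end{theorem}

Thus, for variable demands, excluding $H$ can give the bound $a+b$ only if some two vertices meet all cycles of $H$. It can give the bound $a+b-1$ only if a single vertex does. In particular, $C_\ell$ cannot be replaced by $K_{4,4}$ in Theorem \ref{main}(i), and the theorem of Ma and Yang does not extend to $K_{3,3}$-free graphs.

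We close with some comments on sharpness. For odd $\ell$, condition \eqref{degree} cannot be weakened, because $K_{s+t-1,s+t-1}$ has no $(s,t)$-feasible partition. So the exact degree threshold for $C_\ell$-free simple graphs is $s+t$ when $\ell$ is odd and $s+t\geq4\ell$. The graph $K_{\ell-1}$ shows that (i) is optimal up to a constant factor. For $\ell\ge5$, the bound in (ii) must depend on $k$: take $K_{1,1,n}$ with any positive demands satisfying $a+b=d_G$. We do not determine the best constant in (i). Nor do we decide whether, for even $\ell\ge6$ and large demands, one more unit can be saved as in Theorem \ref{ZengZu}.

\section{Notations and Propositions}
When the graph $G$ is clear, we write $V$, $d(x)$ and $\mu$ for $V(G)$, $d_G(x)$ and $\mu_G$. For $X\subseteq V$, let $e(X)$ be the number of edges inside $X$. Given $f:V\to\mathbb N$, a set $X$ is \emph{$f$-feasible} if it is nonempty and $d_X(x)\ge f(x)$ for all $x\in X$.

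\begin{proposition}[\cite{Sti,SS}]\label{pair}
Suppose that $d(x)\ge a(x)+b(x)-1$ for all $x\in V$. If some $a$-feasible set is disjoint from some $b$-feasible set, then $G$ has an $(a,b)$-feasible partition.
\end{proposition}
\begin{proof}
Let $B$ be the $b$-feasible set, and let $A$ be a maximal $a$-feasible set disjoint from $B$. Each $x\notin A\cup B$ has $d_A(x)\le a(x)-1$, and so $d_{V\setminus A}(x)\ge b(x)$. Hence $(A,V\setminus A)$ is $(a,b)$-feasible.
\end{proof}

Now assume \eqref{degree}, and define
\[
\tau(x)=\left\lfloor\frac{d(x)+a(x)-b(x)}2\right\rfloor,\qquad \omega(X)=e(X)-\sum_{x\in X}\tau(x).
\]
We call $\omega(X)$ the \emph{weight} of $X$. Up to rounding, scaling and an additive constant, it is the weight that Stiebitz \cite{Sti} assigns to the partition $(X,V\setminus X)$. Write $X^u$ for the symmetric difference of $X$ and $\{u\}$, and $X^{uv}$ for $(X^u)^v$. Then
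\begin{equation}\label{one}
\omega(X^u)-\omega(X)=\begin{cases}d_X(u)-\tau(u)&\text{if }u\notin X,\\ \tau(u)-d_X(u)&\text{if }u\in X,\end{cases}
\end{equation}
and, for distinct $u,v$,
\begin{equation}\label{two}
\bigl|\omega(X^{uv})-\omega(X^u)-\omega(X^v)+\omega(X)\bigr|=\mu(u,v).
\end{equation}
A vertex $u$ is \emph{deficient} for $X$ if either $u\in X$ and $d_X(u)\le a(u)-1$, or $u\notin X$ and $d_{V\setminus X}(u)\le b(u)-1$.

\begin{proposition}\label{gain}
If $u$ is deficient for $X$, then $\omega(X^u)\ge\omega(X)+\mu(u)$. If equality holds, then $d(u)<a(u)+b(u)+2\mu(u)$.
\end{proposition}
\begin{proof}
In both cases \eqref{one} gives $\omega(X^u)-\omega(X)\ge\frac12\bigl(d(u)-a(u)-b(u)+1\bigr)$. By \eqref{degree}, the right side is at least $\mu(u)-\frac12$. Since weights are integers, both statements follow.
\end{proof}

The remaining propositions concern paths and cycles.

\begin{proposition}\label{flow}
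In an acyclic digraph, let $Z$ be a set of vertices that no arc enters, and let $y,y'\notin Z$ be distinct vertices. Suppose that we are given two directed paths from $Z$ to $y$ and two from $Z$ to $y'$, of total length $L$, and that no vertex lies on more than two of these four paths. Then there are vertex-disjoint directed paths from $Z$ to $y$ and from $Z$ to $y'$ of total length at most $L/2$.
\end{proposition}
\begin{proof}
Give each vertex capacity $1$ and each arc cost $1$. Sending half a unit along each of the four paths delivers one unit to each of $y,y'$ at cost $L/2$, within the capacities. A minimum-cost flow problem with integer capacities and demands has an integral optimal solution \cite[Chapter 12]{Sch}. Such a solution consists of the two required paths.
\end{proof}

A \emph{chorded cycle} is a simple graph consisting of a cycle and one chord.

\begin{proposition}\label{long}
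A simple graph of minimum degree at least $r\ge3$ contains a chorded cycle on at least $r+1$ vertices, and on at least $2r$ vertices if the graph is bipartite.
\end{proposition}
\begin{proof}
All neighbors of an end $x$ of a longest path lie on that path. The farthest of them closes a cycle of the required length, and a third neighbor of $x$ gives a chord.
\end{proof}

\begin{proposition}[Bondy and Simonovits \cite{BS}, Verstra\"ete \cite{Ver}]\label{theta}
Let $\Theta$ be a chorded cycle, and let $(A,B)$ be a partition of $V(\Theta)$ into nonempty sets. Unless $\Theta$ is bipartite with parts $A$ and $B$, it contains a path of length $j$ with one end in $A$ and the other in $B$, for every $1\le j<|V(\Theta)|$.
\end{proposition}

\section{Proof of Theorem \ref{structure}}\label{sec:structure}
In this section $G,a,b$ satisfy the assumptions of Theorem \ref{structure}, and $G$ has no $(a,b)$-feasible partition. Let $k$ be defined as in Theorem \ref{main}. Note that $\mu(x)\ge1$ for all $x$.

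Call $X\subseteq V$ \emph{heavy} if it contains an $a$-feasible set, and \emph{light} if $V\setminus X$ contains a $b$-feasible set. Then $V$ is heavy and $\emptyset$ is light. By Proposition \ref{pair}, no set is both. A set that is not heavy can be reduced to $\emptyset$ by repeatedly removing a vertex that is deficient for the current set. Likewise, a set that is not light can be enlarged to $V$ by repeatedly adding a deficient vertex. By Proposition \ref{gain}, the weight increases at every step of either process.

Two sets are \emph{adjacent} if they differ in exactly one vertex. A \emph{route} is a sequence of sets in which consecutive sets are adjacent. Let $F$ be the largest integer such that some route from $\emptyset$ to $V$ uses only sets of weight at least $F$. Call $X$ \emph{high} if $\omega(X)>F$. Then
\begin{equation}\label{noroute}
\text{no route from $\emptyset$ to $V$ consists of high sets.}
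\end{equation}
Each vertex $x$ is deficient for $\{x\}$ and for $V\setminus\{x\}$. Hence every set adjacent to $\emptyset$ has smaller weight than $\emptyset$, and every set adjacent to $V$ has smaller weight than $V$. It follows that $\emptyset$ and $V$ are high.

\begin{claim}\label{kind}
Every high set is light or heavy. Two adjacent high sets are both light or both heavy.
\end{claim}
\begin{proof}
A high set that is not heavy is joined to $\emptyset$ by a route of high sets. A high set that is not light is joined to $V$ by such a route. A counterexample to either statement would therefore contradict \eqref{noroute}.
\end{proof}

\begin{claim}\label{type}
Let $\omega(X)\ge F$. The high sets that are equal or adjacent to $X$ form a nonempty family, and they are all light or all heavy.
\end{claim}
\begin{proof}
If $X$ is high, this is Claim \ref{kind}. Otherwise $\omega(X)=F$ and $X\ne\emptyset,V$. Since $(X,V\setminus X)$ is not feasible, some vertex $u$ is deficient for $X$, and $X^u$ is high. Suppose that $X^v$ is also high, where $v\ne u$. By \eqref{two} and Proposition \ref{gain},
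\[
\omega(X^{uv})\ge\omega(X^v)+\mu(u)-\mu(u,v)\ge\omega(X^v).
\]
So $X^{uv}$ is a high set adjacent to both $X^u$ and $X^v$, and Claim \ref{kind} applies.
\end{proof}

According to the two alternatives in Claim \ref{type}, we say that $X$ has \emph{light type} or \emph{heavy type}.

\begin{claim}\label{triangle}
There are a triangle with vertex set $Z=\{u,v,w\}$ and a light high set $Y$ such that $Y\cup Z$ is heavy and $d(u),d(v)<k$.
\end{claim}
\begin{proof}
Take a route from $\emptyset$ to $V$ through sets of weight at least $F$. It has consecutive sets $X$ and $X^w$, the first of light type and the second of heavy type. Neither is high, as otherwise their types would agree. Thus $\omega(X)=\omega(X^w)=F$. Choose $u$ deficient for $X$ and $v$ deficient for $X^w$. Then $u,v\ne w$ by Proposition \ref{gain}. Moreover, $X^u$ is a light high set and $X^{wv}$ is a heavy high set.

The set $X^{uw}$ is adjacent to $X^u$, which has light type, and to $X^w$, which has heavy type. So it is not high. Together with \eqref{two}, this gives
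\[
F\ge\omega(X^{uw})\ge\omega(X^u)-\mu(u,w)\ge F+\mu(u)-\mu(u,w)\ge F.
\]
Equality holds throughout. Hence $\mu(u,w)=\mu(u)\ge1$, and $d(u)<k$ by Proposition \ref{gain}. The same argument with $X$ and $X^w$ interchanged shows that $\mu(v,w)\ge1$, $d(v)<k$ and $\omega(X^v)=F$. In particular $u\ne v$. Also, $X^v$ has heavy type, since it is adjacent to $X^{wv}$.

Suppose that $u$ and $v$ are not adjacent. Then \eqref{two} yields $\omega(X^{uv})=\omega(X^u)>F$. So $X^{uv}$ is a high set adjacent to both $X^u$ and $X^v$, which have different types. This is impossible, and therefore $u,v,w$ form a triangle. Put $Y=X^u$. Then $Y\cup Z$ contains $X^{wv}$, and so is heavy.
\end{proof}

We may take $Y$ in Claim \ref{triangle} to be a maximal light high set, since enlarging $Y$ keeps $Y\cup Z$ heavy. Then
\begin{equation}\label{closed}
d_Y(x)\le\tau(x)-1\qquad\text{for all }x\notin Y.
\end{equation}
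Indeed, otherwise $Y\cup\{x\}$ would be high by \eqref{one}, and hence light by Claim \ref{kind}.

Put $P=V\setminus(Y\cup Z)$ and $Q=Y\setminus Z$. Since $Y\cup Z$ is not light, we can order $P$ so that, as its vertices are added to $Y\cup Z$ in turn, each is deficient when it is added. Since $Q$ is not heavy, we can order $Q$ so that, as its vertices are removed from $Q$ in turn, each is deficient when it is removed. We order $V$ by listing first $Z$, then $P$, and then $Q$.

\begin{claim}\label{order}
This ordering has the following properties.
\begin{enumerate}
\item[\rm(a)] Every vertex outside $Z$ has at least two distinct earlier neighbors.
\item[\rm(b)] Every vertex of $P$ has fewer than $k$ later neighbors in $P$, and every vertex of $Q$ has fewer than $k$ later neighbors.
\item[\rm(c)] Every vertex of $P$ has degree at most $k(|P|+2)$.
\end{enumerate}
\end{claim}
\begin{proof}
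Let $x\in P$, and let $W$ consist of $Y\cup Z$ and the vertices of $P$ before $x$. As $x$ is deficient for $W$, it sends at most $b(x)-1$ edges to later vertices of $P$. Moreover, $d_W(x)\ge\tau(x)+\mu(x)$ by \eqref{one} and Proposition \ref{gain}. By \eqref{closed}, at least $\mu(x)+1$ edges join $x$ to $W\setminus Y$. All vertices of $W\setminus Y$ precede $x$, so $x$ has two distinct earlier neighbors.

A vertex $x\in Q$ sends at most $a(x)-1$ edges to later vertices. By \eqref{degree}, it sends at least $b(x)+2\mu(x)-1>\mu(x)$ edges to earlier vertices. This proves (a) and (b).

Finally, for $x\in P$, it follows from \eqref{closed} and $V\setminus Y\subseteq P\cup Z$ that
\[
d(x)\le\tau(x)+\mu(x)(|P|+2)\le\tfrac12\bigl(d(x)+a(x)\bigr)+\mu(x)(|P|+2).
\]
Thus $d(x)\le a(x)+2\mu(x)(|P|+2)\le k(|P|+2)$.
\end{proof}

Claim \ref{order}(a) completes the proof of Theorem \ref{structure}.

\section{Proof of Theorem \ref{main}}
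Let $G,a,b$ satisfy the assumptions of Theorem \ref{main}, including (i) or (ii), and suppose that $G$ has no $(a,b)$-feasible partition. We keep the triangle $Z=\{u,v,w\}$, the sets $P,Q$ and the ordering from Section \ref{sec:structure}. Since $G$ contains a triangle, $\ell\ge4$. Either of (i) and (ii) implies $V\ne Z$. From now on we work in the underlying simple graph of $G$.

A \emph{$Z$-path} is a path of length at least two that has both ends, and no other vertex, in $Z$. It can be closed to a cycle by one edge of the triangle, and also by the other two. As $G$ is $C_\ell$-free,
\begin{equation}\label{gap}
\text{no $Z$-path has length $\ell-2$ or $\ell-1$.}
\end{equation}
A path is \emph{ascending} if it starts in $Z$, has no other vertex in $Z$, and visits its vertices in increasing order.

\begin{claim}\label{short}
Every $x\notin Z$ is the end of two ascending paths that meet only in $x$ and have total length at most $\ell-3$.
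\end{claim}
\begin{proof}
We use induction along the ordering. Two ascending paths that meet only in their common end form a $Z$-path. By \eqref{gap}, it is therefore enough to obtain total length at most $\ell-1$. Let $y,y'$ be earlier neighbors of $x$, with $y$ before $y'$. It suffices to find disjoint ascending paths, possibly of length zero, that end at $y$ and $y'$ and have total length at most $\ell-3$; we then extend both to $x$.

If $y,y'\in Z$, take the two trivial paths. Otherwise $y'\notin Z$, and induction gives two paths $R_1',R_2'$ ending at $y'$. If $y$ lies on one of them, cut that path at $y$ and keep the other. If $y$ lies on neither and $y\in Z$, take $R_1'$ and the trivial path at $y$.

In the remaining case, induction also gives two paths $R_1,R_2$ ending at $y$. They avoid $y'$, because $y'$ comes after $y$. Hence no vertex lies on more than two of $R_1,R_2,R_1',R_2'$, and these paths have total length at most $2(\ell-3)$. Direct their edges forward and apply Proposition \ref{flow} to their union.
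\end{proof}

Since $V\ne Z$, Claim \ref{short} implies $\ell\ge5$. We treat the two hypotheses separately, starting with the easier one.

\medskip
\noindent\textbf{Case 1.} $|V|\ge k^{3\ell}$.

One of the two paths in Claim \ref{short} does not start at $w$. So each vertex outside $Z$ is the end of an ascending path of length at most $\ell-4$ that starts at $u$ or $v$. If such a path ends in $P$, then it avoids $Q$, and by Claims \ref{triangle} and \ref{order}(b) there are fewer than $k$ choices for each of its steps. Since $k\ge4$, we obtain
\[
|P|+2\le2\bigl(1+k+\dots+k^{\ell-4}\bigr)\le k^{\ell-3}.
\]
If the path ends in $Q$, then its first vertex in $Q$ is a neighbor of a vertex of $P\cup\{u,v\}$. By Claims \ref{triangle} and \ref{order}(c), there are at most $k(|P|+2)^2$ such neighbors. From each of them, the path can be completed in at most $1+k+\dots+k^{\ell-5}\le k^{\ell-4}$ ways. Thus $|Q|\le k^{3\ell-9}$, and $|V|=3+|P|+|Q|<k^{3\ell}$. This is a contradiction.

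\medskip
\noindent\textbf{Case 2.} Every vertex has at least $4\ell$ distinct neighbors.

Here we adapt the level argument of Bondy and Simonovits \cite{BS} and Verstra\"ete \cite{Ver}. The new point is that the cycle has to be routed through the triangle, so that we can control its parity. Let $L_i$ be the set of vertices at distance $i$ from $Z$; we say that they have \emph{level} $i$.

\begin{claim}\label{dense}
For some $i\ge1$, there is a chorded cycle $\Theta$ on at least $\ell$ vertices that either lies inside $L_i$ or uses only edges between $L_i$ and $L_{i+1}$.
\end{claim}
\begin{proof}
Suppose not, and let $i\ge1$. By Proposition \ref{long}, every subgraph inside $L_i$ has a vertex of degree at most $\ell-2$. Likewise, every subgraph formed by edges between $L_i$ and $L_{i+1}$ has a vertex of degree at most $\lceil\ell/2\rceil-1$. Summing over $i$, we see that $G-Z$ has at most
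\[
\bigl(\ell-2+2(\lceil\ell/2\rceil-1)\bigr)|V\setminus Z|\le(2\ell-3)|V\setminus Z|
\]
edges. But $G-Z$ has minimum degree at least $4\ell-3$, a contradiction.
\end{proof}

Fix such $i$ and $\Theta$, and put $M=V(\Theta)\cap L_i$. Note that $|M|\ge2$. Give every vertex outside $Z$ a \emph{parent}, namely a neighbor on the previous level. The parent edges form a forest whose roots are the vertices of $Z$. Each vertex counts as a descendant of itself.

\begin{claim}\label{connect}
There are an integer $\sigma\le\ell-3$ and a set $A$, which is either a nonempty proper subset of $M$ or a single vertex of $V(\Theta)\cap L_{i+1}$, with the following property. For all $x\in A$ and $y\in M\setminus A$, there are disjoint paths from $Z$ to $x$ and from $Z$ to $y$, of total length exactly $\sigma$, that meet $Z$ and $V(\Theta)$ only in their ends.
\end{claim}
\begin{proof}
Fix $x_0\in M$, and let $R_1,R_2$ be the two paths to $x_0$ given by Claim \ref{short}. Each has length at least $i$.

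If $M$ contains descendants of two different roots, let $A$ be the set of descendants in $M$ of one of these roots. The forest paths then have the required property, with $\sigma=2i\le\ell-3$.

Otherwise, let $c$ be the common ancestor of $M$ of largest level. Its level is less than $i$. Let $U$ consist of $V(\Theta)$ and all vertices other than $c$ on the forest paths from $c$ to $M$. Every vertex of $U$ has larger level than $c$. For $j=1,2$, let $S_j$ be the initial segment of $R_j$ up to its first vertex in $U$. The paths $S_1,S_2$ have no common vertex outside $U$.

Starting at $c$ itself, move along the forest towards $Z$ until reaching a vertex $z$ that lies on $S_1$, on $S_2$ or in $Z$. Since $z\notin U$, we may assume by symmetry that $z$ is not on $S_2$. Let $S$ be the path that follows $S_1$ up to $z$ and then follows the forest to $c$; if $z$ is not on $S_1$, then $z\in Z$ and we let $S$ start at $z$. Then $S$ runs from $Z$ to $c$ and avoids both $U$ and $S_2$.

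Let $z'$ be the last vertex of $S_2$. If $z'\in L_{i+1}$, put $A=\{z'\}$. Otherwise, let $A$ be the set of descendants of $z'$ in $M$. This set is nonempty because $z'\in U$, and it differs from $M$ by the choice of $c$.

Given $x\in A$ and $y\in M\setminus A$, extend $S_2$ along the forest from $z'$ to $x$, and extend $S$ along the forest from $c$ to $y$. All added vertices lie in $U$, and the second extension contains no descendant of $z'$. So the two resulting paths are disjoint. They meet $Z$ and $V(\Theta)$ only in their ends, and their lengths do not depend on $x$ and $y$.

It remains to bound these lengths. A forest path from a vertex to one of its descendants on level $i$ is a shortest path from that vertex to $L_i$. Hence the path to $x$ is no longer than $R_2$. For the same reason, the path to $y$ is no longer than $R_1$ if $z$ lies on $S_1$; otherwise it has length $i$, and the same bound holds. Thus $\sigma\le\ell-3$.
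\end{proof}

The integers $\ell-2-\sigma$ and $\ell-1-\sigma$ are positive and smaller than $|V(\Theta)|$. We show that, for one of these two values $j$, the graph $\Theta$ has a path of length $j$ from $A$ to $M\setminus A$.

If $A$ is a single vertex of $L_{i+1}$, take the odd value of $j$ and walk along the cycle of $\Theta$. Do the same if $\Theta$ lies inside $L_i$ and is bipartite with parts $A$ and $M\setminus A$. If $\Theta$ lies inside $L_i$ and is not of this form, apply Proposition \ref{theta} with either value. Finally, suppose that $\Theta$ lies between $L_i$ and $L_{i+1}$, and that $A\subseteq M$. The only bipartition of $\Theta$ has $M$ as a part, so it is not $(A,V(\Theta)\setminus A)$. Proposition \ref{theta}, with the even value of $j$, gives a path from $A$ to $V(\Theta)\setminus A$. By parity, this path ends in $M\setminus A$.

Joining the path in $\Theta$ to the two paths of Claim \ref{connect} produces a $Z$-path of length $\sigma+j\in\{\ell-2,\ell-1\}$. This contradicts \eqref{gap} and completes the proof of Theorem \ref{main}.

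\section{Proof of Theorem \ref{limit}}
We first build a graph $G_0$ of large girth in which every feasible set contains most of the vertices. We then add $r$ vertices adjacent to everything.

Put $\eta=1/(4g)$ and $h=8g+2$. Let $n$ be sufficiently large in terms of $g$ and $m$, and put $p=n^{\eta-1}$. Take disjoint sets, called \emph{layers}, arranged from left to right as
\[
L_1,\ L_2,\ \dots,\ L_h,\ R_h,\ \dots,\ R_2,\ R_1,\qquad\text{where }|L_j|=|R_j|=100^jn.
\]
Their total size $N$ is even, and $|L_h\cup R_h|\ge0.99N$.

\begin{claim}\label{random}
There is a simple graph $G_0$ of girth greater than $g$ on the union of the layers, with edges only between consecutive layers, such that for any two consecutive layers $W',W$ (in either order):
\begin{enumerate}
\item[\rm(a)] every vertex of $W'$ has between $0.999p|W|$ and $1.001p|W|$ neighbors in $W$;
\item[\rm(b)] at most $1.01p|X||Y|+(|X|+|Y|)\ln^2n$ edges join any $X\subseteq W'$ to any $Y\subseteq W$.
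\end{enumerate}
\end{claim}
\begin{proof}
Include each pair of vertices from consecutive layers independently with probability $p$. As $pn=n^\eta$, Chernoff's bound shows that (a) holds with probability $1-o(1)$, even with $0.9995$ in place of $0.999$.

Let $\xi$ be a binomial random variable and let $q\geq0$. Markov's inequality applied to $e^{\xi/100}$ gives $\Pr(\xi\ge1.01\,\mathbb E\xi+q)\le e^{-q/100}$. There are at most $(2N)^j$ pairs $X,Y$ with $|X|+|Y|=j$. Hence (b) fails with probability at most $\sum_{j\ge1}(2N)^je^{-j(\ln n)^2/100}=o(1)$.

For $j\le2g$, the expected number of subgraphs with $j$ vertices and $j+1$ edges is $O(n^jp^{j+1})=O(n^{\eta(2g+1)-1})=o(1)$. So, with probability $1-o(1)$, the cycles of length at most $g$ are pairwise vertex-disjoint. Fix an outcome with all these properties, and delete one edge from each such cycle. Every vertex loses at most one edge, so (a) and (b) hold.
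\end{proof}

For $x\in V(G_0)$, let $\lambda(x)$ and $\rho(x)$ be the numbers of neighbors of $x$ to its left and to its right. Define
\[
\bigl(\alpha(x),\beta(x)\bigr)=\begin{cases}
\bigl(m,\ \rho(x)+2-m\bigr)&\text{if }x\in L_1,\\
\bigl(\lambda(x)+2-m,\ m\bigr)&\text{if }x\in R_1,\\
\bigl(\lambda(x)+1,\ \rho(x)+1\bigr)&\text{otherwise.}
\end{cases}
\]
Then $\alpha,\beta\ge m$, and $d_{G_0}(x)=\alpha(x)+\beta(x)-2$ for all $x$.

\begin{claim}\label{big}
Every $\alpha$-feasible set and every $\beta$-feasible set of $G_0$ has at least $0.8N$ vertices.
\end{claim}
\begin{proof}
By the symmetry between left and right, it suffices to consider an $\alpha$-feasible set $S$. A vertex $x$ of $S$ in the rightmost layer meeting $S$ has $d_S(x)\le\lambda(x)$. Since $\alpha>\lambda$ outside $R_1$, the set $S$ meets $R_1$.

Suppose that $X=S\cap R_j$ is nonempty. Let $W$ be the layer immediately to the left of $R_j$, and put $Y=S\cap W$. The layer to the right of $R_j$, if there is one, has size at most $|W|/100$. By Claim \ref{random}(a), every $x\in X$ has at least
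\[
\alpha(x)-\rho(x)\ge\lambda(x)-\rho(x)-m\ge0.98p|W|
\]
neighbors in $Y$. If $|Y|\le0.9|W|$, then Claim \ref{random}(b) gives $0.07p|W||X|\le(|X|+|Y|)\ln^2n$. As $p|W|\ge n^\eta$, we conclude that in every case
\[
|Y|\ge\min\bigl\{0.9|W|,\ n^{\eta/2}|X|\bigr\}.
\]
Apply this inequality for $j=1,\dots,h$ in turn. Since $(h-1)\eta/2>1$, it shows that $S$ contains at least $0.9|R_h|$ vertices of $R_h$ and at least $0.9|L_h|$ vertices of $L_h$. Thus $|S|\ge0.9\cdot0.99N\ge0.8N$.
\end{proof}

Form $G$ from $G_0$ by adding $r$ new vertices, adjacent to each other and to all vertices of $G_0$. Put $(a,b)=(\alpha,\beta)$ on $V(G_0)$, and $(a,b)=(N/2,\,N/2+1)$ on the new vertices. Then $a,b\geq m$, and $d_G(x)=a(x)+b(x)+r-2$ for every vertex $x$.

Suppose that $(A,B)$ is an $(a,b)$-feasible partition of $G$. If each part contained a new vertex, then $A$ would contain at least $N/2$ vertices of $G_0$, and $B$ at least $N/2+1$, which is impossible. So all new vertices lie in the same part. The other part is then an $\alpha$-feasible or $\beta$-feasible set of $G_0$, and it has at least $0.8N$ vertices by Claim \ref{big}. A new vertex therefore has at most $0.2N+1<N/2$ neighbors in its own part. This contradiction proves Theorem \ref{limit}.

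\begin{thebibliography}{99}
\bibitem{BL} A. Ban and N. Linial, Internal partitions of regular graphs, \emph{J. Graph Theory} 83 (2016) 5--18.
\bibitem{BTV} C. Bazgan, Zs. Tuza and D. Vanderpooten, Efficient algorithms for decomposing graphs under degree constraints, \emph{Discrete Appl. Math.} 155 (2007) 979--988.
\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974) 97--105.
\bibitem{DeV} M. DeVos, Friendly partitions, \emph{Open Problem Garden} (2009).
\bibitem{DKMMZ} F. Di Braccio, K. Katsamaktsis, J. Ma, A. Malekshahian and Z. Zhao, Leaf-to-leaf paths and cycles in degree-critical graphs, arXiv:2504.11656.
\bibitem{Diw} A. A. Diwan, Decomposing graphs with girth at least five under degree constraints, \emph{J. Graph Theory} 33 (2000) 237--239.
\bibitem{HMYZ} J. Hou, H. Ma, J. Yu and X. Zhang, On partitions of $K_{2,3}$-free graphs under degree constraints, \emph{Discrete Math.} 341 (2018) 3288--3295.
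\bibitem{Kan} A. Kaneko, On decomposition of triangle-free graphs under degree constraints, \emph{J. Graph Theory} 27 (1998) 7--9.
\bibitem{LZ} S. Lin and Q. Zeng, Internal partitions of $5$-regular and $8$-regular graphs, arXiv:2610.19014.
\bibitem{LX} M. Liu and B. Xu, On partitions of graphs under degree constraints, \emph{Discrete Appl. Math.} 226 (2017) 87--93.
\bibitem{MY} J. Ma and T. Yang, Decomposing $C_4$-free graphs under degree constraints, \emph{J. Graph Theory} 90 (2019) 13--23.
\bibitem{NPS} L. Narins, A. Pokrovskiy and T. Szab\'o, Graphs without proper subgraphs of minimum degree 3 and short cycles, \emph{Combinatorica} 37 (2017) 495--519.
\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\bibitem{SS} T. Schweser and M. Stiebitz, Partitions of multigraphs under minimum degree constraints, \emph{Discrete Appl. Math.} 257 (2019) 269--275.
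\bibitem{SD} K. H. Shafique and R. D. Dutton, On satisfactory partitioning of graphs, \emph{Congr. Numer.} 154 (2002) 183--194.
\bibitem{Sti} M. Stiebitz, Decomposing graphs under degree constraints, \emph{J. Graph Theory} 23 (1996) 321--324.
\bibitem{Tho} C. Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, \emph{J. Graph Theory} 7 (1983) 165--167.
\bibitem{Ver} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000) 369--373.
\bibitem{ZZ} Q. Zeng and C. Zu, A generalization of Stiebitz-type results on graph decomposition, \emph{Electron. J. Combin.} 28(2) (2021) \#P2.43.
\end{thebibliography}

\end{document}
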